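\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pc}{\pi_{\mathrm{col}}}
\newcommand{\E}{\mathbb E}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title{Doubly exponential bounds for half-blowups in dense colored graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Lamaison, Li and Liu proved that if a graph has sufficiently many color classes, any two of which span density at least $d$, then it receives a colored homomorphism from the $m$-layer half-blowup of a digraph with $\lceil1/\eps\rceil$ vertices and density at least $d-\eps$. Their bound on the required number $k(\eps,m)$ of classes is an iterated tower function. We prove that $k(\eps,m)\le\exp\exp(m\eps^{-C})$ for $\eps\le1/2$, and we give constructions showing that two exponentials are necessary both in $m$ and in $1/\eps$. In particular, $k(\eps,m)=2^{2^{\Theta(m)}}$ for every fixed $0<\eps<1$. We also show that colored Tur\'an densities converge at a polylogarithmic rate in the number of classes, and that in general they converge no faster. The main tool is a transference theorem, which replaces the color classes by a sequence of digraphs on one vertex set.
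\end{abstract}

\section{Introduction}

How large must a dense graph be before it contains a blowup of a given size? For ordinary graphs the answer is classical. By the Erd\H os--Stone theorem~\cite{ES}, a large graph of edge density $1-1/r+\eps$ contains a complete $(r+1)$-partite graph with parts of size $m$. Bollob\'as and Erd\H os~\cite{BE} showed that $2^{\Theta(m)}$ vertices are necessary and sufficient, and Chv\'atal and Szemer\'edi~\cite{CS} found the dependence on $\eps$. Nikiforov~\cite{Nik} obtained blowups of the same order from a positive density of cliques; see~\cite{FWZ,Mub} for recent developments.

We study the multipartite version of this question, in which size is measured by the number of parts. A \emph{$k$-colored graph} is a graph with a partition into $k$ non-empty independent sets $V_1,\dots,V_k$, its color classes. It is \emph{$d$-dense} if $d(V_i,V_j)\ge d$ for all $i\ne j$, where $d(\cdot,\cdot)$ denotes edge density. A \emph{colored homomorphism} $F\to G$ is a graph homomorphism that maps each class of $F$ into a class of $G$, and different classes into different classes. Tur\'an problems under this density condition were studied by Bondy, Shen, Thomass\'e and Thomassen~\cite{BSTT}, Pfender~\cite{Pfe}, and Narins and Tran~\cite{NT}.

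The role of blowups is played here by half-blowups. Let $D$ be a digraph, with loops and opposite arcs allowed, and let $\rho(D)=e(D)/|V(D)|^2$ be its density. The \emph{half-blowup} $D[m]$ has color classes $\{\ell\}\times V(D)$ for $\ell\in[m]$, which we call layers. For $\ell<\ell'$, it joins $(\ell,a)$ to $(\ell',b)$ exactly when $ab\in E(D)$. If $D$ is a single arc on two vertices, then $D[m]$ is the \emph{half-graph} $H_m$. The following is the main theorem of~\cite{CLLL}.

\begin{theorem}[Chen, Lamaison, Li and Liu]\label{thm:source}
Given $\eps>0$ and $m\ge1$, there is $k\ge m$ such that the following holds for all $d$. If $G$ is a $d$-dense $k$-colored graph, then $D[m]\to G$ for some digraph $D$ with $|V(D)|=\lceil1/\eps\rceil$ and $\rho(D)\ge d-\eps$.
\end{theorem}

The order of $D$ is optimal~\cite{CLLL}, so the parameter that remains to be understood is $k$. Write $k(\eps,m)$ for its least admissible value. The proof in~\cite{CLLL} rests on a sparsification argument originating in work of Lamaison~\cite{Lam}. It applies the hypergraph Ramsey theorem polynomially many times in $1/\eps$, and each Ramsey number becomes the uniformity in the next application. The resulting bound is an iterated tower function. The authors of~\cite{CLLL} ask how many classes their sparsification really requires. We answer the corresponding question for Theorem~\ref{thm:source} itself.

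\subsection{The number of color classes}

Our main result is the following upper bound. All logarithms are natural.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for all $0<\eps\le1/2$ and $m\ge1$,
\[
k(\eps,m)\le\exp\exp\bigl(m\eps^{-C}\bigr).
\]
\end{theorem}

For $1/2<\eps<1$ we have $k(\eps,m)\le k(1/2,m)$, so this range is covered as well. The uncolored theory might suggest that one exponential is enough. Two constructions show that it is not.

\begin{theorem}\label{thm:lower}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $0<\eps<1$ and $m\ge m_0(\eps)$. For some $d>\eps$ there is a $d$-dense colored graph $G$ with more than $\exp(\eps^{-m/9})$ classes such that $H_m\not\to G$. Consequently,
\[
k(\eps,m)>\exp(\eps^{-m/9}).
\]
For $\eps\le1/2$, the threshold $m_0$ is an absolute constant.
\item There are absolute constants $c,C>0$ such that, if $0<\eps\le c$ and $m\ge C\log(1/\eps)$, then
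\[
k(\eps,m)>\exp\exp(c/\eps).
\]
\end{enumerate}
\end{theorem}

By (i), the linear dependence on $m$ in Theorem~\ref{thm:upper} is optimal. By (ii) with $m=\lceil C\log(1/\eps)\rceil$, the factor $\eps^{-C}$ cannot be replaced by $O(\eps^{-a})$ for any $a<1$. We obtain the following description of the growth.

\begin{corollary}\label{cor:growth}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For fixed $0<\eps<1$ and $m\to\infty$, we have $\log\log k(\eps,m)=\Theta(m)$.
\item For fixed sufficiently large $m$ and $\eps\to0$, we have $\log\log k(\eps,m)=\Theta(\log(1/\eps))$.
\item Uniformly for small $\eps$ and $m\ge C\log(1/\eps)$, we have $\log\log k(\eps,m)=(m/\eps)^{\Theta(1)}$.
\end{enumerate}
\end{corollary}

\subsection{Convergence of colored Tur\'an densities}

For a non-empty finite family $\Fcal$ of colored graphs, let $\pc(\Fcal,k)$ be the infimum of those $d\ge0$ for which each $d$-dense $k$-colored graph receives a colored homomorphism from a member of $\Fcal$. These numbers decrease to the \emph{colored Tur\'an density} $\pc(\Fcal)$.

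Each ordering of the classes of a member of $\Fcal$ orients its edges from earlier to later classes. Let $\Dcal(\Fcal)$ be the family of digraphs obtained in this way. It is proved in~\cite{CLLL} that
\begin{equation}\label{eq:reduction}
\pc(\Fcal)=\sup\{\rho(D):\text{no member of $\Dcal(\Fcal)$ has a homomorphism to $D$}\},
\end{equation}
where $\sup\varnothing=0$. We make this limit effective.

\begin{theorem}\label{thm:rate}
For every non-empty finite family $\Fcal$ there is $c_\Fcal>0$ such that, for all large $k$,
\[
\pc(\Fcal)\le\pc(\Fcal,k)\le\pc(\Fcal)+(\log k)^{-c_\Fcal}.
\]
Moreover, there are absolute constants $c,m_0>0$ such that, for each $m\ge m_0$ and all large $k$,
\[
(\log k)^{-9/m}\le\pc(H_m,k)\le(\log k)^{-c/m}.
\]
\end{theorem}

Thus a polylogarithmic rate is the best possible in general. This contrasts with cliques, for which the limit is reached at a finite $k$~\cite{Pfe}.

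\subsection{Directed models}

A half-blowup matches up the vertices of its layers, whereas the classes of a host graph come with no such matching. We supply one artificially. Using a number of classes that is exponential in a power of the inverse accuracy, we replace the host by a sequence of digraphs on a single vertex set. Half-blowups in this model have density about $e^{-O(m^2)}$, so an ordinary counting lemma would require accuracy $e^{-O(m^2)}$. We show that accuracy $e^{-O(m)}$ suffices if half of the layers may be discarded. An entropy argument then gives the required count in the model.

Several known ideas enter the proof. Classes are selected one at a time, as in the Erd\H os--Rado argument~\cite{ER}. We use the weak regularity lemma of Frieze and Kannan~\cite{FK} in a bounded form, following Trevisan, Tulsiani and Vadhan~\cite{TTV}. The common vertex set comes from the minimax argument that Gentry and Wichs~\cite{GW} used for indistinguishable distributions with auxiliary information. The counting argument combines dependent random choice~\cite{FS} with correlation rounding~\cite{BRS,RT}. One of its steps passes to common neighborhoods while retaining density, a strategy also used for ordinary blowups in~\cite{FWZ}. The construction for Theorem~\ref{thm:lower}(ii) uses first differences of binary words, as in the stepping-up method~\cite{EHR}.

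Section~\ref{sec:tools} contains the standard tools. The transference and counting theorems are stated in Section~\ref{sec:methods} and proved in Section~\ref{sec:technical}. We derive the upper bounds in Section~\ref{sec:upper}, give the constructions in Section~\ref{sec:lower}, and end with open questions.

\section{Preliminaries and tools}\label{sec:tools}

Repeated elements of a multiset are treated as different points. We use Hoeffding's inequality~\cite{Hoe}: the average of $s$ independent variables with values in $[-1,1]$ differs from its mean by more than $\delta$ with probability at most $2e^{-\delta^2s/2}$.

\subsection{Weak regularity}

For finite sets $X,Y$ and $F:X\times Y\to[-1,1]$, put
\[
\|F\|=\max_{f,g}\bigl|\E_{x,y}F(x,y)f(x)g(y)\bigr|,
\qquad
Q(F)=\E_{x,x'}\bigl(\E_yF(x,y)F(x',y)\bigr)^2,
\]
where $f$ and $g$ take values in $[-1,1]$. Then
\begin{equation}\label{eq:box}
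\|F\|^4\le Q(F)\le\|F\|.
\end{equation}
The first inequality is two applications of Cauchy--Schwarz. For the second, expand the square and fix one variable on each side.

\begin{lemma}\label{lem:weak}
Let $\delta>0$ and $\Sigma=\{-1,0,1\}^{n}$, where $n=\lceil\delta^{-2}\rceil$. There is a function $U:\Sigma^2\to[0,1]$, depending only on $\delta$, with the following property. For every $F:X\times Y\to[0,1]$ there are maps $\chi:X\to\Sigma$ and $\sigma:Y\to\Sigma$ with $\|F-U(\chi,\sigma)\|\le\delta$.
\end{lemma}

\begin{proof}
Put $u_0=0$, let $u_j$ be the point of $[0,1]$ nearest to $u_{j-1}+\delta\chi_j\sigma_j$, and set $U(\chi,\sigma)=u_n$. Given $F$, we choose the coordinates of the two maps successively. If $\|F-u_{j-1}\|>\delta$, choose $\pm1$-valued $\chi_j,\sigma_j$ with $\E(F-u_{j-1})\chi_j\sigma_j>\delta$. Then $\E(F-u_j)^2<\E(F-u_{j-1})^2-\delta^2$. This cannot happen $n$ times. Once the error is at most $\delta$, set all remaining coordinates to zero.
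\end{proof}

\subsection{Entropy}

All random variables in the entropy arguments take finitely many values. We write $H$, $I$ and $\KL$ for entropy, mutual information and relative entropy. Besides the chain rule, we use the following standard facts~\cite{CT}.
\begin{enumerate}[label=(E\arabic*)]
\item If $X_1,\dots,X_n$ are independent given $(Y,Z)$, then $I(Y;X_1,\dots,X_n\mid Z)\le\sum_iI(Y;X_i\mid Z)$.
\item If $\nu$ is the law of $Y$ given $(Z,W)$ and $\omega$ is a distribution determined by $Z$, then $I(Y;W\mid Z)\le\E\KL(\nu\|\omega)$. Equality holds when $\omega$ is the law of $Y$ given $Z$.
\item If $I(X;Y\mid Z)\le\alpha^2$, then the law of $(X,Y)$ given $Z$ is within expected total variation distance $\alpha$ of the product of its marginals. This follows from Pinsker's inequality.
\end{enumerate}

To \emph{split} a distribution $\mu$ along a set $S$ is to replace it by a random distribution $\mu'$, which equals $\mu(\cdot\mid S)$ with probability $\mu(S)$ and $\mu(\cdot\mid S^c)$ otherwise. Suppose that $\KL(\mu\|\omega)<\infty$, and let $\omega'$ be $\omega$ conditioned on the same part as $\mu'$. The chain rule gives
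\begin{equation}\label{eq:split}
\E\KL(\mu'\|\omega')\le\KL(\mu\|\omega),\qquad
\E\KL(\mu'\|\omega)\le\KL(\mu\|\omega)+1,\qquad
\E H(\mu')\ge H(\mu)-1.
\end{equation}

\subsection{Rounding and averaging}

The first lemma is a form of the integrality observation in~\cite{CLLL}.

\begin{lemma}\label{lem:round}
Let $d\le1$ and $t\ge2$. If $D$ has $t$ vertices and $e(D)\ge dt(t-1)-1/t$, then $\rho(D)\ge d-1/t$.
\end{lemma}

\begin{proof}
Otherwise $e=e(D)$ satisfies $e+t<dt^2$, and so $e+t\le t^2-1$. Then $dt(t-1)>(e+t)(1-1/t)\ge e+1/t$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:select}
Let $g_1,\dots,g_L$ be random variables in $[0,1]$ whose average $\bar g$ has mean at least $\zeta>0$. If $L\ge2n/\zeta$, then $\E\prod_{\ell\in J}g_\ell\ge(\zeta/2)^n$ for some $n$-set $J\subseteq[L]$.
\end{lemma}

\begin{proof}
Choose $n$ indices uniformly without repetition. Given $g_1,\dots,g_L$ and the earlier indices, each factor has mean at least $(\bar g-n/L)_+$. The expected product is therefore at least $\E(\bar g-n/L)_+^n\ge(\zeta/2)^n$.
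\end{proof}

\section{Methods}\label{sec:methods}

\subsection{Transference to a model}

A \emph{model of length $L$} is a sequence $\Gamma_1,\dots,\Gamma_L$ of digraphs on a common finite vertex set $V$. It is \emph{$d$-dense} if $\rho(\Gamma_\ell)\ge d$ for every $\ell$. Given a digraph $D$ and $J\subseteq[L]$, choose independent uniform vertices $x_{\ell,a}\in V$ for $\ell\in J$ and $a\in V(D)$, and put
\[
\Phi_D(J)=\Pr\bigl(x_{\ell,a}x_{\ell',b}\in E(\Gamma_\ell)\text{ for all $\ell<\ell'$ in $J$ and all $ab\in E(D)$}\bigr).
\]
Thus each layer uses its own digraph to send arcs to the later layers.

\begin{theorem}[Transference]\label{thm:transfer}
There is an absolute constant $C_1$ with the following property. Let $L,m,t$ be positive integers, let $\Lambda\ge5$, and let $G$ be a $d$-dense $k$-colored graph with $k\ge\exp((Lmt\Lambda)^{C_1})$. Then there is a $(d-1/\Lambda)$-dense model of length $L$ such that, for every digraph $D$ on at most $t$ vertices and every $J\subseteq[L]$ of size $2m$,
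\[
\Phi_D(J)\ge\Lambda^{-m}\quad\Longrightarrow\quad D[m]\to G.
\]
\end{theorem}

\subsection{Counting in a model}

The digraphs of a model may be unrelated to each other. Nevertheless, one dense template can be found for many of them at once.

\begin{theorem}[Counting]\label{thm:count}
There is an absolute constant $C_2\ge2$ with the following property. Let $t\ge2$, $m\ge1$ and $L\ge\exp(mt^{C_2})$. For every $d$-dense model of length $L$, there are a loopless digraph $D$ on $[t]$ and a set $J\subseteq[L]$ of size $2m$ such that
\[
e(D)\ge dt(t-1)-\frac1{2t}
\qquad\text{and}\qquad
\Phi_D(J)\ge\exp(-m^2t^{C_2}).
\]
\end{theorem}

To keep the dependence on $t$ polynomial, the proof uses an energy increment in place of a Ramsey argument over the $2^{t(t-1)}$ possible templates.

\section{Proofs of the technical ingredients}\label{sec:technical}

\subsection{Proof of the transference theorem}

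Put
\[
r=2mt,\qquad \eta=\frac1{2r^2\Lambda^2},\qquad \delta=\frac{\eta^4}3,
\]
so that $5\delta\le\eta$ and $7\delta<1/\Lambda$. Take $\Sigma$ and $U$ from Lemma~\ref{lem:weak}. In this proof, \emph{polynomial} means bounded by an absolute power of $Lmt\Lambda$.

For $1\le\ell\le L+1$, a \emph{monomial of level $\ell$} is a function of $(\sigma_1,\dots,\sigma_{\ell-1},\chi)\in\Sigma^\ell$ that is a product of at most $r$ factors of the form $U(z,\sigma_p)$ or $U(\chi,z)$. Here $p<\ell$, and each factor has its own constant $z\in\Sigma$. A \emph{signed monomial} is a monomial or its negative. Let $K=\lceil2\delta^{-2}\log(4|\Sigma|^L)\rceil$. A \emph{test of level $\ell$} is a function
\[
(\sigma_1,\dots,\sigma_{\ell-1})\longmapsto\max_{\chi\in\Sigma}\psi(\sigma_1,\dots,\sigma_{\ell-1},\chi),
\]
where $\psi$ is an average of $K$ signed monomials of level $\ell$. Let $\mathcal T$ be the set of all tests. Since $\log|\mathcal T|$ is polynomial, there is a polynomial integer $s$ with
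\begin{equation}\label{eq:s}
2(|\mathcal T|+Ls^2)e^{-\delta^2s/2}\le\tfrac18.
\end{equation}
If $C_1$ is large enough, then $k\ge(4|\Sigma|^{(L+1)s})^L$.

\medskip\noindent\emph{Step 1: selecting and labeling classes.}
Start with $R_0=[k]$. In round $\ell\in[L]$ we choose an index $i_\ell\in R_{\ell-1}$, an $s$-element multiset $S_\ell$ in $V_{i_\ell}$, and a set $R_\ell\subseteq R_{\ell-1}\setminus\{i_\ell\}$. We also choose labelings
\[
\chi_\ell:S_\ell\to\Sigma,\qquad \sigma_\ell:\bigcup_{j\in R_\ell}V_j\to\Sigma.
\]
A test is evaluated at a vertex through the labels $\sigma_1,\sigma_2,\dots$ of that vertex. Write
\[
F_\ell(x,v)=\mathbf 1_{xv\in E(G)}-U(\chi_\ell(x),\sigma_\ell(v)).
\]
Round $\ell$ will ensure the following.
\begin{enumerate}[label=(A\arabic*)]
\item For $j\in R_\ell$, we have $d(S_\ell,V_j)\ge d-\delta$, and $\|F_\ell\|\le\delta$ on $S_\ell\times V_j$.
\item For $p<\ell$, we have $\|F_p\|\le\eta$ on $S_p\times S_\ell$.
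\item For $j\in R_\ell$, the averages of a test of level $\ell$ on $S_\ell$ and on $V_j$ differ by at most $3\delta$.
\item For $j,j'\in R_\ell$, the averages of a test of level $\ell+1$ on $V_j$ and on $V_{j'}$ differ by at most $2\delta$.
\end{enumerate}
Tests of level $1$ are constant, so (A4) holds for $\ell=0$.

Choose any $i_\ell\in R_{\ell-1}$ and sample $S_\ell$ uniformly with replacement from $V_{i_\ell}$. Consider the tests of level $\ell$ and the functions $v\mapsto F_p(x,v)F_p(x',v)$, where $p<\ell$ and $x,x'\in S_p$. By \eqref{eq:s}, with probability at least $7/8$ the sample preserves the averages of all these functions up to $\delta$. Call $j\in R_{\ell-1}\setminus\{i_\ell\}$ \emph{good} if $d(S_\ell,V_j)\ge d-\delta$. Each $j$ is good with probability at least $7/8$. Hence, with probability at least $3/4$, at least half of these indices are good.

Fix a sample with both properties. Then (A3) follows from (A4) of the preceding round. For $p<\ell$, (A1) and \eqref{eq:box} give $Q(F_p)\le\delta$ on $S_p\times V_{i_\ell}$. Hence $Q(F_p)\le3\delta=\eta^4$ on $S_p\times S_\ell$, which gives (A2).

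For each good $j$, apply Lemma~\ref{lem:weak} to the adjacency function on $S_\ell\times V_j$. This gives a map $\chi^j:S_\ell\to\Sigma$ and defines $\sigma_\ell$ on $V_j$. Next, use \eqref{eq:s} to choose a list of $s$ vertices of $V_j$ that preserves the averages of all tests of level $\ell+1$ up to $\delta$. The \emph{type} of $j$ consists of $\chi^j$ and the label vectors $(\sigma_1,\dots,\sigma_\ell)$ along this list. There are at most $|\Sigma|^{(L+1)s}$ types.

Let $R_\ell$ consist of the good indices of a most frequent type, and let $\chi_\ell$ be their common map $\chi^j$. Then (A1) and (A4) hold. As long as $|R_{\ell-1}|\ge2$, we have $|R_\ell|\ge|R_{\ell-1}|/(4|\Sigma|^{(L+1)s})$. Thus all rounds can be completed, and $R_L\ne\varnothing$. Fix a class $Y$ with index in $R_L$.

\medskip\noindent\emph{Step 2: a common vertex set.}
Fix $\ell\in[L]$. We claim that a uniform vertex $v\in Y$ can be given a random additional label $\chi$ so that every monomial $\psi$ of level $\ell$ satisfies
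\begin{equation}\label{eq:moments}
\bigl|\E_{x\in S_\ell}\psi(\sigma_{<\ell}(x),\chi_\ell(x))-\E_{v,\chi}\psi(\sigma_{<\ell}(v),\chi)\bigr|\le5\delta,
\end{equation}
where $\sigma_{<\ell}=(\sigma_1,\dots,\sigma_{\ell-1})$.

Let $\psi$ be any convex combination of signed monomials of level $\ell$. Sample $K$ terms from this combination. By Hoeffding's inequality and a union bound over $\Sigma^\ell$, some outcome has an average $\psi'$ with $|\psi-\psi'|\le\delta$ everywhere. Since $\max_\chi\psi'$ is a test, (A3) gives
\[
\E_{S_\ell}\psi\le\E_{S_\ell}\max_\chi\psi'+\delta
\le\E_Y\max_\chi\psi'+4\delta
\le\E_Y\max_\chi\psi+5\delta.
\]
So for each $\psi$, some map $\chi:Y\to\Sigma$ makes the difference in \eqref{eq:moments} at most $5\delta$. By the minimax theorem, one distribution on such maps achieves this for all signed monomials. This proves the claim.

Choose $v\in Y$ uniformly, and choose its additional labels independently for the different levels. We obtain a finite probability space $\Omega$ on which all the labels $\sigma_\ell,\chi_\ell$ are defined. For $\omega,\omega'\in\Omega$, put
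\[
U_\ell(\omega,\omega')=U(\chi_\ell(\omega),\sigma_\ell(\omega')).
\]
For fixed $\omega'$ this is a monomial of level $\ell$. Hence \eqref{eq:moments} and (A1) give $\E U_\ell\ge d-7\delta$. For independent points $\omega_{\ell,a}\in\Omega$, define
\begin{equation}\label{eq:psi}
\Psi_D(J)=\E\prod_{\substack{\ell,\ell'\in J\\ \ell<\ell'}}\ \prod_{ab\in E(D)}U\bigl(\chi_\ell(\omega_{\ell,a}),\sigma_\ell(\omega_{\ell',b})\bigr).
\end{equation}

Let $V$ consist of $N$ independent samples from $\Omega$, and include each arc $xy$ in $\Gamma_\ell$ independently with probability $U_\ell(x,y)$. As $N\to\infty$, the numbers $\rho(\Gamma_\ell)$ and $\Phi_D(J)$ converge in probability to $\E U_\ell$ and $\Psi_D(J)$. Indeed, tuples with a repeated entry are negligible, and disjoint tuples contribute independently. Only finitely many pairs $(D,J)$ are relevant. We may therefore fix a $(d-1/\Lambda)$-dense model with $\Phi_D(J)\le\Psi_D(J)+\Lambda^{-m}/2$ for all of them.

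\medskip\noindent\emph{Step 3: returning to the host.}
Suppose that $|J|=2m$ and $\Phi_D(J)\ge\Lambda^{-m}$. We modify the expression \eqref{eq:psi} in at most $r^2$ steps. First, one variable at a time, we replace $\omega_{\ell,a}$ by a uniform element of $S_\ell$. This makes sense because that variable enters only through the labels $\sigma_{<\ell}$ and $\chi_\ell$. Then, one factor at a time, we replace $U(\chi_\ell(x),\sigma_\ell(v))$ by $\mathbf 1_{xv\in E(G)}$.

At each stage and for $X\subseteq J$, let $\Psi(X)$ be the expected product of those factors whose two layers lie in $X$. Consider the potential
\[
P=\max_{X\subseteq J}\Lambda^{|X|}\Psi(X).
\]
Initially $P\ge\Lambda^m/2$. Let $X$ attain the maximum just before a modification.

Suppose that we replace a variable in a layer $\ell\in X$. When the other variables are fixed, the factors containing it form a monomial of level $\ell$. The product of all other factors is at most the product of those avoiding layer $\ell$. By \eqref{eq:moments}, $\Psi(X)$ changes by at most $5\delta\,\Psi(X\setminus\{\ell\})$.

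Suppose instead that we replace a factor between variables $x$ and $v$ in layers $\ell,\ell'\in X$. When the other variables are fixed, the remaining factors containing $x$ or $v$ have a product of the form $f(x)g(v)$, with $f$ and $g$ taking values in $[0,1]$. By (A2), $\Psi(X)$ changes by at most $\eta\,\Psi(X\setminus\{\ell,\ell'\})$.

Any other modification leaves $\Psi(X)$ unchanged. By the maximality of $X$, each step therefore decreases $P$ by at most $\eta\Lambda^2P=P/(2r^2)$. At the end, $P\ge\Lambda^m/4>\Lambda^{m-1}$. Since $\Psi\le1$, some $X$ with $|X|\ge m$ has $\Psi(X)>0$. All variables are now vertices of $G$, different layers lie in different classes, and all factors are edge indicators. Hence $D[m]\to G$. \qed

\subsection{Proof of the counting theorem}

We may assume that $d\ge0$. Put $N=|V|$, choose a prime $q\in[16t^3,32t^3]$, and set
\begin{gather*}
\beta=\frac1{4t^3},\qquad M=\Bigl\lceil q^2\log\frac{12t}\beta\Bigr\rceil,\qquad
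\kappa=\frac\beta{12t^2M},\qquad R=\Bigl\lceil\frac{2t^2q^2}\kappa\Bigr\rceil,\qquad \alpha=\frac1{8t^3R},\\
B_0=R(t^2M+2),\qquad n_1=4m(2B_0+1),\qquad h=1+\bigl\lceil(n_1+1)B_0(B_0+2)\alpha^{-2}\bigr\rceil.
\end{gather*}
The parameters $n_1$ and $h$ are at most $mt^{O(1)}$, and the others lie between $t^{-O(1)}$ and $t^{O(1)}$. All implicit constants in this proof are absolute and do not depend on $C_2$.

For distributions $\nu,\nu'$ on $V$, let $\Gamma_\ell(\nu,\nu')$ be the $\nu\times\nu'$ measure of $E(\Gamma_\ell)$. We identify a vertex with its point mass. For a tuple $W=(\tau,\nu_1,\dots,\nu_t)$ consisting of an index $\tau\in[L]$ and $t$ distributions on $V$, put $p_{ab}(W)=\Gamma_\tau(\nu_a,\nu_b)$. The \emph{template} of $W$ is the loopless digraph on $[t]$ whose arcs are the pairs $ab$ with $a\ne b$ and $p_{ab}(W)\ge2/q$.

A \emph{state} is a pair of random variables $(Z,W)$, where $W$ is such a tuple and $Z$ determines its template. Let $y=(y^1,\dots,y^t)$ have law $\nu_1\times\dots\times\nu_t$ given $(Z,W)$. The \emph{mass} and the \emph{energy} of the state are $\sum_{a\ne b}\E p_{ab}(W)$ and $\sum_{a\ne b}\E p_{ab}(W)^2$. Its two \emph{costs} are
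\[
A=\bigl(\log L-H(\tau\mid Z)\bigr)+\bigl(t\log N-H(y\mid Z,W)\bigr),
\qquad
B=\sum_{a=1}^tI(y^a;W\mid Z).
\]
Both brackets are non-negative. We will allow $A$ to be linear in $m$, but $B$ must stay independent of $m$. The theorem follows by iterating the next lemma.

\begin{lemma}\label{lem:increment}
Consider a state with mass at least $dt(t-1)-1/(8t)$, with $B\le B_0$, and with
\begin{equation}\label{eq:L}
A+hB_0+\log(2n_1)\le\frac\beta{12}\log L.
\end{equation}
Then one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are a loopless digraph $D$ on $[t]$ with $e(D)\ge dt(t-1)-1/(2t)$ and a $2m$-set $J$ such that $\log(1/\Phi_D(J))\le m(A+m)t^{O(1)}$.
\item There is a state whose mass is smaller by at most $t^2\alpha$, whose energy is larger by at least $\kappa/(2q^2)$, and whose costs satisfy $A'\le A+mt^{O(1)}$ and $B'\le B+t^2M+2$.
\end{enumerate}
\end{lemma}

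\begin{proof}[Proof of Theorem~\ref{thm:count}]
Begin with $\tau$ uniform on $[L]$, every $\nu_a$ uniform on $V$, and $Z$ equal to the template of $W$. This state has mass at least $dt(t-1)$, and it has $A\le t^2$ and $B=0$. After at most $R$ occurrences of (ii), we still have mass at least $dt(t-1)-1/(8t)$, as well as $B\le B_0$ and $A\le mt^{O(1)}$. In particular, \eqref{eq:L} holds throughout if $C_2$ is large. Alternative (ii) cannot occur $R$ times, because the energy is always less than $t^2$. So (i) eventually occurs, and it gives the theorem.
\end{proof}

To prove Lemma~\ref{lem:increment}, we first construct many copies of $W$, together with one product distribution that serves all of them.

\begin{lemma}\label{lem:copies}
Let $(Z,W)$ be a state with $B\le B_0$. There are an integer $n\in[4m,n_1]$, a random tuple $T=(Z,P,W_1,\dots,W_n)$, and distributions $\mu_1^0,\dots,\mu_t^0$ on $V$ determined by $T$, with the following properties for every $i\in[n]$. Here $\tau_i$ is the index in $W_i$, and $T_i$ is $T$ with $W_i$ omitted.
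\begin{enumerate}[label=\textup{(\alph*)}]
\item $(Z,W_i)$ has the same law as $(Z,W)$.
\item $H(\tau_i\mid T_i)\ge H(\tau\mid Z)-hB$ and $\sum_a\E H(\mu_a^0)\ge H(y\mid Z,W)-nB$.
\item There are distributions $\omega_1,\dots,\omega_t$ determined by $T_i$ with $\sum_a\E\KL(\mu_a^0\|\omega_a)\le B+2$.
\item $\E\bigl|\E[\Gamma_{\tau_i}(\mu_a^0,\mu_b^0)\mid Z,W_i]-p_{ab}(W_i)\bigr|\le\alpha$ for all $a\ne b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $(Z,W)$, draw independent copies $y_1,\dots,y_h$ of $y$. Then draw $W_1,\dots,W_{n_1}$ independently from the law of $W$ given $(Z,y_1,\dots,y_h)$. Each tuple $(Z,W_i,y_1,\dots,y_h)$ has the law of $(Z,W,y_1,\dots,y_h)$, which gives (a). The joint law is invariant under permutations of the $W_i$ and under permutations of the $y_j$.

For $0\le n\le n_1$ and $j\in[h]$, put
\[
T_{n,j}=(Z,y_1,\dots,y_{j-1},W_1,\dots,W_n),\qquad F(n,j)=\sum_aH(y_h^a\mid T_{n,j}).
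\]
Write $H_0=H(y\mid Z,W)$. We claim that
\begin{equation}\label{eq:window}
H_0-nB\le H(y_h\mid T_{n,j})\le F(n,j)\le H_0+B.
\end{equation}
The last two inequalities hold because $\sum_aH(y^a\mid Z)=H_0+B$. For the first, let $S=(Z,y_1,\dots,y_{h-1})$. Then $I(y_h;W\mid S)=H(y_h\mid S)-H_0$ lies in $[0,B]$. By (E1),
\[
H(y_h\mid T_{n,j})\ge H(y_h\mid S,W_1,\dots,W_n)\ge H(y_h\mid S)-nI(y_h;W\mid S)\ge H_0-nB.
\]

For $n\ge1$ and $j<h$, consider the non-negative numbers
\begin{align*}
u(n,j)&=F(n-1,j)-F(n,j)=\sum_aI(y_h^a;W_n\mid T_{n-1,j}),\\
v(n,j)&=H(y_h\mid T_{n,j})-H(y_h\mid T_{n,j+1})=I(y_h;y_j\mid T_{n,j}).
\end{align*}
Average them over $4m<n\le n_1$ and $1\le j<h$. By telescoping and \eqref{eq:window}, the two averages are at most
\[
\frac{(n_1+1)B}{n_1-4m}\le B+1
\qquad\text{and}\qquad
\frac{(n_1+1)B}{h-1}\le\frac{\alpha^2}{B_0+2},
\]
respectively. Hence some pair $(n,j)$ has $u+(B_0+2)\alpha^{-2}v\le B+2$. For this pair, $u\le B+2$ and $v\le\alpha^2$. Take $P=(y_1,\dots,y_{j-1})$ and $T=T_{n,j}$, and let $\mu_a^0$ be the law of $y_h^a$ given $T$.

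The second part of (b) follows from \eqref{eq:window}. For the first part, $W_i$ is independent of the other copies given $(Z,y_1,\dots,y_h)$. Using (E1), we get
\[
H(\tau_i\mid T_i)\ge H(\tau\mid Z,y_1,\dots,y_h)\ge H(\tau\mid Z)-hI(W;y\mid Z)\ge H(\tau\mid Z)-hB.
\]
For (c), let $\omega_a$ be the law of $y_h^a$ given $T_i$. By (E2) and the symmetry of the copies, the sum in (c) equals $u$.

Finally, $y_j$ and $y_h$ have the same law given $T$. Since $v\le\alpha^2$, (E3) shows that
\[
\E\bigl|\Pr(y_j^ay_h^b\in E(\Gamma_{\tau_i})\mid T)-\Gamma_{\tau_i}(\mu_a^0,\mu_b^0)\bigr|\le\alpha.
\]
Given only $(Z,W_i)$, the event in this formula has probability exactly $p_{ab}(W_i)$. This proves (d).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:increment}]
Apply Lemma~\ref{lem:copies}. By (a), all the $W_i$ have the same template $D$, which is determined by $Z$. We try to embed one layer for each copy.

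\medskip\noindent\emph{The embedding process.}
We maintain distributions $\mu_1,\dots,\mu_t$, starting from $\mu_1^0,\dots,\mu_t^0$. Process the copies in increasing order of $\tau_i$, breaking ties by $i$. For copy $i$, perform the \emph{trials} $(i,a,u)$ with $a\in[t]$ and $u\in[M]$, in lexicographic order. There are $w=ntM$ trials in total.

In trial $(i,a,u)$, draw a vertex $x$ from the current $\mu_a$. The trial is \emph{defective at $b$} if $ab\in E(D)$ and $\Gamma_{\tau_i}(x,\mu_b)<1/q$. If it is defective at some $b$, we change nothing.

Otherwise, choose a uniformly random affine function $\varphi:\mathbb F_q\to\mathbb F_q$. For each $b$ with $ab\in E(D)$, set $\xi_b=1$ if $\varphi(b)=0$. If $\varphi(b)\ne0$, determine $\xi_b\in\{0,1\}$ by an independent coin, biased so that altogether $\Pr(\xi_b=1)=\Gamma_{\tau_i}(x,\mu_b)$. Condition $\mu_b$ on the out-neighborhood of $x$ in $\Gamma_{\tau_i}$ if $\xi_b=1$, and on its complement if $\xi_b=0$. The trial is \emph{successful} if it is not defective and all the $\xi_b$ equal $1$.

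Given the past and $x$, each update is a split, and these splits are pairwise independent. A trial that is not defective succeeds with probability at least $\Pr(\varphi\equiv0)=q^{-2}$. The \emph{record} of a trial consists of $x$ together with either the bits $\xi_b$ or the word ``defective''. Its second part has at most $2^t$ possible values.

\medskip\noindent\emph{Case 1: for all $i,a,u,b$, trial $(i,a,u)$ is defective at $b$ with probability at most $\kappa$.}
Call copy $i$ \emph{usable} if $\tau_i$ differs from all other $\tau_{i'}$ and, for each $a$, some trial $(i,a,u)$ is successful. Let $\theta$ be the probability that $\tau_i$ equals another $\tau_{i'}$. Since $T_i$ determines the other indices,
\[
\log L-A-hB\le H(\tau_i\mid T_i)\le\log(2n)+(1-\theta)\log L.
\]
Thus $\theta\le\beta/12$ by \eqref{eq:L}. So copy $i$ is unusable with probability at most
\[
\theta+t^2M\kappa+t(1-q^{-2})^M\le\beta/4.
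\]
By Markov's inequality, with probability at least $1-\beta/2$ there are at least $n/2\ge2m$ usable copies.

Also $e(D)\ge\sum_{a\ne b}p_{ab}(W_1)-2t^2/q$, and hence $\E e(D)\ge dt(t-1)-1/(4t)$. Since $e(D)\le t(t-1)$, the inequality $e(D)\ge dt(t-1)-1/(2t)$ holds with probability at least $\beta$.

Let $\Theta$ consist of $D$, the indices $\tau_1,\dots,\tau_n$, and the set of successful trials. Call a value of $\Theta$ \emph{good} if it has at least $2m$ usable copies and $e(D)\ge dt(t-1)-1/(2t)$. Then $\Theta$ is good with probability at least $\beta/2$.

Let $\mathbf x\in V^w$ list the drawn vertices in order. By (b) and \eqref{eq:split}, before each step of the process we have $\E H(\mu_a)\ge\log N-A-nB-w$ for every $a$. Apply the chain rule given $T$, and then reveal the set of successful trials. This gives
\begin{equation}\label{eq:entropy}
H(\mathbf x\mid\Theta)\ge H(\mathbf x\mid T)-w\ge w\log N-w(A+nB+w+1).
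\end{equation}

Fix a good value of $\Theta$. Choose $2m$ usable copies and let $J$ be the set of their indices $\tau_i$. For each chosen copy and each $a$, choose one successful trial. After a successful trial $(i,a,u)$ with vertex $x$, every $\mu_b$ with $ab\in E(D)$ remains supported on out-neighbors of $x$ in $\Gamma_{\tau_i}$. The $2mt$ chosen coordinates of $\mathbf x$ therefore satisfy the event defining $\Phi_D(J)$.

Given this value of $\Theta$, the entropy of $\mathbf x$ is thus at most $w\log N+\log\Phi_D(J)$. Given any value of $\Theta$, it is at most $w\log N$. Comparing with \eqref{eq:entropy}, we find a good value for which
\[
\log(1/\Phi_D(J))\le\frac{2w}\beta(A+nB+w+1)\le m(A+m)t^{O(1)}.
\]
This is (i).

\medskip\noindent\emph{Case 2: some trial $(i,a_0,u)$ is defective at some $b_0$ with probability greater than $\kappa$.}
Fix $i,a_0,u,b_0$, and stop the process just before this trial. Split $\mu_{a_0}$ along the set
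\[
S=\{x:\Gamma_{\tau_i}(x,\mu_{b_0})<1/q\},
\]
and let $W'=(\tau_i,\mu_1',\dots,\mu_t')$ record the resulting distributions. Let $Z'$ consist of $T_i$, the position of $i$ in the processing order, the records of all trials of the copies preceding $i$, and the template of $W'$. Then $(Z',W')$ is a state. We verify (ii).

\emph{Mass and energy.} Fix $a\ne b$, and write $p=p_{ab}(W_i)$ and $p'=p_{ab}(W')$. Since the splits are pairwise independent, $\Gamma_{\tau_i}(\mu_a,\mu_b)$ is a martingale given $T$. Hence $\E[p'\mid T]=\Gamma_{\tau_i}(\mu_a^0,\mu_b^0)$. By (d),
\[
\E p'\ge\E p-\alpha,\qquad
\E p'^2-\E p^2=\E(p'-p)^2+2\E\bigl[p(p'-p)\bigr]\ge\E(p'-p)^2-2\alpha.
\]
With probability greater than $\kappa$, we have $a_0b_0\in E(D)$ and the last split selects $S$. In this event $p\ge2/q$ and $p'<1/q$ for the pair $a_0b_0$. So the mass falls by at most $t^2\alpha$, and the energy rises by at least $\kappa q^{-2}-2t^2\alpha\ge\kappa/(2q^2)$.

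\emph{The cost $B'$.} Take $\omega_1,\dots,\omega_t$ from (c). During the trials of the copies preceding $i$, condition $\omega_a$ on the same sets as $\mu_a$. Afterwards leave it unchanged. At every moment, $\omega_a$ is determined by $T_i$, the position of $i$, and the records made so far for the preceding copies. By the first inequality in \eqref{eq:split},
\begin{equation}\label{eq:reference}
\sum_a\E\KL(\mu_a\|\omega_a)\le B+2
\end{equation}
at every step of the process stopped at the beginning of copy $i$. At most $t^2M$ further splits produce $W'$. The second inequality in \eqref{eq:split} and (E2) now give
\[
B'\le\sum_a\E\KL(\mu_a'\|\omega_a)\le B+2+t^2M.
\]

\emph{The cost $A'$.} There are at most $tw$ splits altogether, so (b) and \eqref{eq:split} give
\[
\sum_a\E H(\mu_a')\ge H(y\mid Z,W)-nB-tw.
\]
To bound $H(\tau_i\mid Z')$, start from $T_i$ and reveal the other parts of $Z'$ in order, padding the list of records to length $w$ with blanks. The position of $i$ costs at most $\log n$, and the final template costs at most $t^2$. The vertex in a record has law $\mu_a$, for the appropriate $a$, given $T$ and the earlier records. Meanwhile $\omega_a$ is determined by what has already been revealed. By (E2) and \eqref{eq:reference}, this vertex has conditional mutual information at most $B+2$ with $\tau_i$. The rest of the record costs at most $t$. Hence, by (b),
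\[
H(\tau_i\mid Z')\ge H(\tau\mid Z)-hB-\log n-t^2-w(B+2+t).
\]
The last two displays give $A'\le A+mt^{O(1)}$, as required.
\end{proof}

\section{Proof of the upper bounds and applications}\label{sec:upper}

\subsection{The half-blowup theorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $t=\lceil1/\eps\rceil$ and $L=\Lambda=\lceil\exp(mt^{C_2})\rceil$, so that $\Lambda\ge2t^3$. Let $G$ be a $d$-dense $k$-colored graph with $k\ge\exp((Lmt\Lambda)^{C_1})$. Take the model given by Theorem~\ref{thm:transfer} and apply Theorem~\ref{thm:count} to it. We obtain a digraph $D$ on $[t]$ and a $2m$-set $J$ with $\Phi_D(J)\ge\Lambda^{-m}$ and
\[
e(D)\ge\Bigl(d-\frac1\Lambda\Bigr)t(t-1)-\frac1{2t}\ge dt(t-1)-\frac1t.
\]
Thus $D[m]\to G$, and $\rho(D)\ge d-\eps$ by Lemma~\ref{lem:round}. Since $t\le\eps^{-2}$, we conclude that $\log\log k(\eps,m)\le m\eps^{-O(1)}$.
\end{proof}

\subsection{Fixed forbidden families}

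For templates of bounded size, the counting theorem can be replaced by the supersaturation argument of Erd\H os and Simonovits~\cite{ESi}.

\begin{proposition}\label{prop:fixed}
For every non-empty finite family $\Hcal$ of loopless digraphs and every $m\ge1$, there is $C=C(\Hcal,m)$ with the following property. Let $\pi\ge0$, and suppose that every loopless digraph of density greater than $\pi$ receives a homomorphism from a member of $\Hcal$. If $0<\gamma\le1/2$ and $k\ge\exp(\gamma^{-C})$, then every $(\pi+\gamma)$-dense $k$-colored graph $G$ satisfies $H[m]\to G$ for some $H\in\Hcal$.
\end{proposition}

\begin{proof}
Put $n=2m$ and $r=\lceil4/\gamma\rceil$, and let $t$ be the largest order of a member of $\Hcal$. Write $H(n)$ for the digraph obtained from $H$ by replacing each vertex by $n$ twins.

Let $\Gamma$ be a digraph of density at least $\pi+\gamma/2$. Sample $x_1,\dots,x_r$ independently from $V(\Gamma)$, and form a loopless digraph on $[r]$ with an arc $ij$ whenever $i\ne j$ and $x_ix_j\in E(\Gamma)$. Its expected density is at least $\pi+\gamma/4$. So with probability at least $\gamma/4$ it receives a homomorphism from a member of $\Hcal$.

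By a union bound, some $H\in\Hcal$ has a loopless homomorphic image $H'$ whose homomorphism density in $\Gamma$ is at least $\gamma/(4|\Hcal|r^t)$. By Jensen's inequality, replacing one vertex by $tn$ twins changes a homomorphism density $z$ into one that is at least $z^{tn}$. Since $H(n)\subseteq H'(tn)$, the homomorphism density of $H(n)$ in $\Gamma$ is at least $\gamma^{C'}$, where $C'=C'(\Hcal,m)\ge1$.

Apply Theorem~\ref{thm:transfer} with $L=\lceil2n/\zeta\rceil$ and $\Lambda=(2/\zeta)^2$, where $\zeta=\gamma^{C'}/|\Hcal|$. The model is $(\pi+\gamma/2)$-dense. Hence, for some $H\in\Hcal$, the homomorphism density of $H(n)$ in $\Gamma_\ell$ is at least $\zeta$ on average over $\ell$. Choose a uniformly random map from $V(H(n))$ to $V$, and let $g_\ell$ indicate that it is a homomorphism to $\Gamma_\ell$. Lemma~\ref{lem:select} gives an $n$-set $J$ with
\[
\Phi_H(J)\ge\E\prod_{\ell\in J}g_\ell\ge(\zeta/2)^n=\Lambda^{-m}.
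\]
Therefore $H[m]\to G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $m$ be the largest number of classes in a member of $\Fcal$. By \eqref{eq:reduction}, Proposition~\ref{prop:fixed} applies with $\Hcal=\Dcal(\Fcal)$ and $\pi=\pc(\Fcal)$. If $H\in\Hcal$ is an orientation of $F\in\Fcal$, then $F\to H[m]$: send a vertex $a$ of the $\ell$th class to $(\ell,a)$. Taking $\gamma=(\log k)^{-1/C}$ proves the first assertion.

For half-graphs, let $0<d\le1/2$, $n=2m$ and $\zeta=(d/2)^n$. Apply Theorem~\ref{thm:transfer} with $t=2$, $L=\lceil2n/\zeta\rceil$ and $\Lambda=(2/\zeta)^2$. This requires only $\exp(d^{-O(m)})$ classes, and the model is $(d/2)$-dense. Choose independent uniform vertices $b_1,\dots,b_n\in V$, and let $g_\ell$ be the proportion of vertices that send arcs to all of them in $\Gamma_\ell$. By convexity, $\E g_\ell\ge\zeta$.

If $D$ is a single arc, then $\Phi_D(J)\ge\E\prod_{\ell\in J}g_\ell$ for every $n$-set $J$. By Lemma~\ref{lem:select}, this is at least $\Lambda^{-m}$ for some $J$. Hence $H_m\to G$, which gives the upper bound. The lower bound is Theorem~\ref{thm:lower}(i) with $\eps=(\log k)^{-9/m}$.
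\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
Everything except the upper bound in (ii) follows directly from Theorems~\ref{thm:upper} and~\ref{thm:lower}. For that bound, fix $m$ and put $t=\lceil1/\eps\rceil$ and $\gamma=t^{-3}$. We may assume that $d>\eps$, since otherwise an edgeless template suffices. Put $\pi=d-\gamma$.

We use the support reduction from~\cite{CLLL}. The Lagrangian $\lambda(Q)$ is the maximum of $\sum_{ab\in E(Q)}z_az_b$ over probability vectors $z$ on $V(Q)$. For loopless $Q$, any two vertices in the support of an optimal vector of minimal support are joined by an arc. Otherwise all their weight could be moved to one of them without loss. If this support has at least $2^{m-1}$ vertices, it contains a transitive tournament of order $m$.

Let $\Hcal$ consist of this tournament and all loopless $Q$ with fewer than $2^{m-1}$ vertices and $\lambda(Q)>\pi$. By the preceding paragraph, $\Hcal$ satisfies the hypothesis of Proposition~\ref{prop:fixed}. For fixed $m$, only finitely many families $\Hcal$ arise. So $\exp(\eps^{-O_m(1)})$ classes force $Q[m]\to G$ for some $Q\in\Hcal$.

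If $Q$ is the transitive tournament, then $G$ contains a clique of order $m$, and we take $D$ to be the digraph on $[t]$ with all $t^2$ arcs. Otherwise, sample $t$ vertices of $Q$ independently according to an optimal vector. Some outcome gives a digraph $D$ on $[t]$ that maps to $Q$ and has $e(D)\ge\pi t(t-1)\ge dt(t-1)-1/t$. Lemma~\ref{lem:round} finishes the proof.
\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}

\subsection{Two exponentials in the number of layers}

We take exponentially many almost disjoint vertex sets in one random graph. The adjacency rule prevents a half-graph from reusing a vertex of this graph on either of its sides.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Set
\[
p=\sqrt\eps,\quad \theta=\frac{1-p}4,\quad q=\Bigl\lceil\frac2\theta\Bigr\rceil,\quad r=\Bigl\lfloor\frac m2\Bigr\rfloor,\quad s=\Bigl\lfloor\frac{p^{-r/2}}{2q}\Bigr\rfloor,\quad k=\bigl\lfloor e^{\theta^2s/8}\bigr\rfloor.
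\]
Since $p^{-r/2}\ge\eps^{-(m-1)/8}$, for large $m$ we have $ps\ge4$, $\theta^2s\ge4$ and $k>\exp(\eps^{-m/9})$. If $\eps\le1/2$, then $\theta\ge1/14$, so an absolute lower bound on $m$ suffices.

Let $\Gamma$ be a random graph on $qs$ vertices with edge probability $p$. It contains $K_{r,r}$ with probability at most $(qs)^{2r}p^{r^2}\le4^{-r}$. Divide its vertices into $s$ blocks of size $q$. Independently for each $i\in[k]$, form a set $C_i$ by choosing one uniform vertex from each block.

For $i\ne j$, we have $|C_i\cap C_j|>\theta s$ with probability at most $e^{-\theta^2s/2}$. Given sets for which this does not happen, the number of edges between $C_i\setminus C_j$ and $C_j\setminus C_i$ is binomial with mean at least $(1-\theta)^2ps^2$. By Chernoff's bound, it is less than $(1-\theta)^3ps^2$ with probability at most $e^{-\theta^2ps^2/8}\le e^{-\theta^2s/2}$. Since $k^2e^{-\theta^2s/2}+4^{-r}<1$, we can fix an outcome in which none of these bad events occurs.

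Let $G$ have classes $\{i\}\times C_i$. Join $(i,x)$ to $(j,y)$ if
\[
xy\in E(\Gamma),\qquad x\notin C_j,\qquad y\notin C_i.
\]
Then $G$ is $d$-dense with $d=(1-\theta)^3p>p^2=\eps$.

Suppose that $H_m\to G$. Then there are indices $i_1,\dots,i_m$ and vertices $a_\ell,b_\ell\in C_{i_\ell}$ such that $(i_\ell,a_\ell)$ is adjacent to $(i_{\ell'},b_{\ell'})$ whenever $\ell<\ell'$. For such a pair, $a_\ell\notin C_{i_{\ell'}}$ and $b_{\ell'}\notin C_{i_\ell}$. Hence the $a_\ell$ are distinct, and so are the $b_\ell$. Now $a_1,\dots,a_r$ and $b_{r+1},\dots,b_{2r}$ span a $K_{r,r}$ in $\Gamma$, a contradiction.

Finally, every digraph $D$ with $\rho(D)\ge d-\eps$ has an arc, and then $H_m\to D[m]$. So no such $D$ satisfies $D[m]\to G$.
\end{proof}

\subsection{Two exponentials in the error}

Here we place exponentially many incompatible tournaments on the levels of a binary tree.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
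Put $n=\lfloor1/(100\eps)\rfloor$ and $g=\lceil20\log n\rceil$. We may assume that $n$ is large, and it suffices to treat $m=2400g$. Since $n^{2g}(3/4)^{\binom g2}<1$, a random choice gives a tournament $T$ on $[n]$ with the following property.
\begin{itemize}
\item[$(*)$] There are no $2g$ distinct vertices $v_1,\dots,v_g,v_1',\dots,v_g'$ such that $v_i\to v_j'$ or $v_j\to v_i'$ for all $i\ne j$.
\end{itemize}
Let $Q=\lfloor e^{n/40}\rfloor$. By Hoeffding's inequality, there are vectors $s_1,\dots,s_Q\in\{\pm1\}^n$ any two of which agree in between $n/3$ and $2n/3$ coordinates.

Call $(u,\xi)\in[n]\times\{\pm1\}$ a \emph{label} with \emph{position} $u$. For $j\in[Q]$, define a tournament $T_j$ on the labels. Labels with different positions are oriented as in $T$, and within position $u$ we put $(u,s_j(u))\to(u,-s_j(u))$.

The graph $G$ has one class for each word in $\{0,1\}^Q$, and each class is a copy of the label set. Order the words lexicographically. If $w<w'$ first differ in coordinate $j$, join label $x$ in class $w$ to label $y$ in class $w'$ exactly when $x\to y$ in $T_j$. Then $G$ is $d$-dense with $d=\frac12-\frac1{4n}$, and it has $2^Q\ge\exp\exp(c/\eps)$ classes. Suppose that $D[m]\to G$ and $\rho(D)\ge d-\eps$.

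\medskip\noindent\emph{Step 1: excluding loops and opposite arcs.}
We claim that $G$ has no $12g$ classes containing vertices $a_\ell,b_\ell$, possibly equal, with $a_\ell$ adjacent to $b_{\ell'}$ for all $\ell\ne\ell'$. Suppose otherwise. Number these classes in increasing order, and identify vertices with their labels.

Assume that five of the $a_\ell$ have the same position $u$. In each of the middle three of these classes, $b_\ell$ receives an arc from position $u$ and sends an arc to position $u$. So it also has position $u$. Two of these three classes, say $\ell<\ell'$, have $a_\ell=a_{\ell'}$. Then $b_\ell=b_{\ell'}$ is the other label with position $u$. The tournament between these two classes would contain both $a_\ell\to b_\ell$ and $b_\ell\to a_\ell$, which is impossible.

Thus each position occurs at most four times among the $a_\ell$, and likewise among the $b_\ell$. The first $4g$ vertices $a_\ell$ have at least $g$ positions, and the last $8g$ vertices $b_\ell$ have at least $2g$ positions. This gives two disjoint $g$-sets in $T$ with all arcs directed from the first to the second, contrary to $(*)$. The claim follows.

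In particular, $G$ has no clique of order $12g$, and $D$ has neither loops nor opposite arcs. Since $\rho(D)\ge\frac12-\frac{0.26}n$, Tur\'an's theorem gives a tournament in $D$ on at least $1.92n$ vertices. From now on we replace $D$ by this tournament.

\medskip\noindent\emph{Step 2: most vertices keep their position.}
Let $\varphi_\ell(a)$ be the label of the image of $(\ell,a)$. For $\ell\ne\ell'$, let $B_{\ell,\ell'}$ be the set of those $a\in V(D)$ for which the images of $(\ell,a)$ and $(\ell',a)$ are non-adjacent.

The map $\varphi_\ell$ is injective on $B_{\ell,\ell'}$. Indeed, any two of its elements can be named $a,b$ so that $(\ell,a)(\ell',b)$ is an edge of $D[m]$. If $\varphi_\ell(a)=\varphi_\ell(b)$, this contradicts $b\in B_{\ell,\ell'}$.

Say that $a$ is \emph{anchored} at $\ell$ if $a\in B_{\ell,\ell'}$ for some $\ell'$. By the injectivity, at most $2m$ vertices anchored at $\ell$ have any given position in layer $\ell$. The images of $a$ in the layers where it is not anchored form a clique. So each $a$ is anchored at all but at most $12g=0.005m$ layers.

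Fix $\ell<\ell'$, and consider the vertices that are anchored at both layers and have different positions in them. A given position is used, in one of these two layers, by at most $4m$ such vertices. If there were $8mg$ such vertices, we could greedily choose $g$ of them whose $2g$ positions are distinct. Since $D$ is a tournament, these positions would violate $(*)$, with the $v_i$ taken from the layer whose class comes first in $G$.

It follows that all but $4m^3g=o(n)$ vertices of $D$ have a single position throughout their anchored layers. We call these vertices \emph{steady}.

\medskip\noindent\emph{Step 3: comparing two levels.}
Suppose that steady vertices $a,b$ with $ab\in E(D)$ have the same position $u$. There are at least $0.99m$ layers at which both are anchored. For $\ell<\ell'$ among these layers, $\varphi_\ell(a)$ and $\varphi_{\ell'}(b)$ are the two different labels with position $u$. Delete the first and the last of these layers. We obtain a set $J_u$ of at least $0.98m$ layers and a sign $\xi_u$ such that
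\[
\varphi_\ell(a)=(u,\xi_u),\qquad\varphi_\ell(b)=(u,-\xi_u)\qquad\text{for all }\ell\in J_u.
\]
Three steady vertices cannot share a position, since in some layer they would have three different labels with that position. As there are at least $1.9n$ steady vertices, at least $0.9n$ positions carry exactly two of them.

For $\ell<\ell'$, let $j(\ell,\ell')$ be the first coordinate in which the words of the two image classes differ. Let $o(\ell,\ell')$ be $1$ if the class of layer $\ell$ comes first, and $-1$ otherwise. For a position $u$ carrying two steady vertices $a,b$ as above, the edge $(\ell,a)(\ell',b)$ gives
\[
o(\ell,\ell')\,s_{j(\ell,\ell')}(u)=\xi_u\qquad\text{for all $\ell<\ell'$ in $J_u$}.
\]
A random triple of layers lies in $J_u$ with probability at least $0.94$. So some triple lies in $J_u$ for at least $0.94\cdot0.9n>2n/3$ positions $u$. The three pairs among three distinct binary words cannot all have the same first difference. Hence there are $j\ne j'$ such that $s_j$ agrees with $s_{j'}$, or with $-s_{j'}$, in more than $2n/3$ coordinates. This contradicts the choice of the vectors.
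\end{proof}

\section{Concluding remarks}

Our bounds determine the order of $\log\log k(\eps,m)$ for fixed $\eps$ and for fixed large $m$. They leave the following finer questions open.

\medskip\noindent\emph{The coefficient of $m$.}
For fixed $\eps\le1/2$ and large $m$, the ratio $m^{-1}\log\log k(\eps,m)$ lies between $\frac19\log(1/\eps)$ and $\eps^{-C}$. We have not determined its order in $\eps$, and we have not tried to optimize $C$. Theorem~\ref{thm:lower}(ii) shows that a power of $1/\eps$ is needed in any bound valid for all $m$, but that construction does not grow with $m$. Is the ratio $O(\log(1/\eps))$ once $m$ is large in terms of $\eps$, as in the Chv\'atal--Szemer\'edi theorem? The proof of Theorem~\ref{thm:rate} shows that the analogous statement for half-graphs is true.

\medskip\noindent\emph{Rates for individual graphs.}
The sequence $\pc(F,k)$ is eventually constant for cliques, and it converges polylogarithmically for large half-graphs. Which colored graphs $F$ satisfy $\pc(F,k)-\pc(F)\le k^{-c}$ for some $c>0$ and all large $k$?

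\medskip\noindent\emph{Minimum degree.}
A version of Theorem~\ref{thm:source} with a minimum-degree hypothesis and conclusion is also proved in~\cite{CLLL}. Our first construction does not apply to it, since a vertex $(i,x)$ with $x\in C_j$ has no neighbor in class $j$. It would be interesting to know whether that version also needs doubly exponentially many classes as a function of $m$.

\begin{thebibliography}{99}\small

\bibitem{BRS} B.~Barak, P.~Raghavendra and D.~Steurer. Rounding semidefinite programming hierarchies via global correlation. In \emph{Proc. 52nd FOCS}, 2011.

\bibitem{BE} B.~Bollob\'as and P.~Erd\H os. On the structure of edge graphs. \emph{Bull. London Math. Soc.} 5 (1973), 317--321.

\bibitem{BSTT} A.~Bondy, J.~Shen, S.~Thomass\'e and C.~Thomassen. Density conditions for triangles in multipartite graphs. \emph{Combinatorica} 26 (2006), 121--131.

\bibitem{CLLL} N.~Chen, A.~Lamaison, H.~Li and H.~Liu. Colored Tur\'an densities and finite directed templates. arXiv:2610.17992, 2026.

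\bibitem{CS} V.~Chv\'atal and E.~Szemer\'edi. On the Erd\H os--Stone theorem. \emph{J. London Math. Soc.} 23 (1981), 207--214.

\bibitem{CT} T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}. Second edition, Wiley, 2006.

\bibitem{EHR} P.~Erd\H os, A.~Hajnal and R.~Rado. Partition relations for cardinal numbers. \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965), 93--196.

\bibitem{ER} P.~Erd\H os and R.~Rado. Combinatorial theorems on classifications of subsets of a given set. \emph{Proc. London Math. Soc.} 2 (1952), 417--439.

\bibitem{ESi} P.~Erd\H os and M.~Simonovits. Supersaturated graphs and hypergraphs. \emph{Combinatorica} 3 (1983), 181--192.

\bibitem{ES} P.~Erd\H os and A.~H. Stone. On the structure of linear graphs. \emph{Bull. Amer. Math. Soc.} 52 (1946), 1087--1091.

\bibitem{FS} J.~Fox and B.~Sudakov. Dependent random choice. \emph{Random Structures Algorithms} 38 (2011), 68--99.

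\bibitem{FWZ} J.~Fox, Y.~Wigderson and Y.~Zhou. Finding blowups one vertex at a time. arXiv:2605.23301, 2026.

\bibitem{FK} A.~Frieze and R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica} 19 (1999), 175--220.

\bibitem{GW} C.~Gentry and D.~Wichs. Separating succinct non-interactive arguments from all falsifiable assumptions. In \emph{Proc. 43rd STOC}, 2011.

\bibitem{Hoe} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{Lam} A.~Lamaison. Palettes determine uniform Tur\'an density. arXiv:2408.09643, 2024.

\bibitem{Mub} D.~Mubayi. Large blow-ups of uniform hypergraphs. arXiv:2611.33108, 2026.

\bibitem{NT} L.~Narins and T.~Tran. A density Tur\'an theorem. \emph{J. Graph Theory} 85 (2017), 496--524.

\bibitem{Nik} V.~Nikiforov. Graphs with many $r$-cliques have large complete $r$-partite subgraphs. \emph{Bull. London Math. Soc.} 40 (2008), 23--25.

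\bibitem{Pfe} F.~Pfender. Complete subgraphs in multipartite graphs. \emph{Combinatorica} 32 (2012), 483--495.

\bibitem{RT} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{Proc. 23rd SODA}, 2012.

\bibitem{TTV} L.~Trevisan, M.~Tulsiani and S.~Vadhan. Regularity, boosting, and efficiently simulating every high-entropy distribution. In \emph{Proc. 24th IEEE Conference on Computational Complexity}, 2009.

\end{thebibliography}

\end{document}
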